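# A short proof of the basis theorem for affine Brauer webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Song and Wang proved that the morphism spaces of the affine B-web category have integral bases of bubbled elementary diagrams. We give a much shorter proof over the same ground ring. Spanning follows from one terminating rewriting rule on trivalent graphs and one trace identity. Independence follows from a closed formula for an action of the thick dots: their generating function is a scalar multiple of an element of a symplectic group.

## 1. Introduction

### Previous work

The main theorem of Shen, Song and Wang [SSW, Theorem D] is an integral basis theorem for their affine B-web category. It extends the basis theorems for the affine Brauer category (Rui–Song [RS]) and for affine webs of type A (Song–Wang [SW], Davidson–Kujawa–Muth [DKM]). Other treatments of these two cases are due to Barbier–Schelstraete [BS] and Brundan–Ivanov [BI], respectively. For affine B-webs, the proof in [SSW] is the only one I know of.

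That proof has two long parts.

- **Spanning** [SSW, §§3–5, A.1] straightens dot packets, lollipops and bubbles by nested inductions. It then multiplies an elementary diagram by each type of generator.
- **Independence** [SSW, §§6–7, A.2–A.3] introduces a second presentation in characteristic zero and derives the thick relations from it by further inductions. It then imports an action from [RS] and compares leading terms on a generic Verma module.

### What is new

We prove the same theorem at full strength, taking only definitions from [SSW]. There are three new ingredients.

1. We first prove a basis theorem for *divided power monomials*. A single rewriting rule reduces every diagram to such monomials and circles. The elementary basis then comes from the classical transition between monomial and elementary symmetric polynomials.
2. We reduce all dotted circles to bubbles by triangularizing a cyclic permutation matrix.
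3. We give a closed formula for an action of the dots of all thicknesses. The defining relations become identities between matrices, so neither a second presentation nor a Verma module is needed.

We do not need, and do not reprove, the characteristic zero presentation or the Genocchi number formula of [SSW].

Several ideas are borrowed. The dot filtration, the bending of strands and the action of a thin dot by a shifted Casimir tensor are used in [RS, SSW]. The existence of a symplectic action is remarked on, without proof, in [SSW]. Labelling thick strands by ring elements is in the spirit of [DKMZ], and generating functions for dot packets appear in [BI].

### Results used

We use the Poincaré–Birkhoff–Witt (PBW) theorem, the Baker–Campbell–Hausdorff formula, basic facts on bialgebras and symmetric polynomials, and the following two statements.

**(F1)** Over any commutative ring, the type A relations (W1)–(W3) below imply that the crossings form a symmetric braiding, natural with respect to merges and splits, and that $m\sigma=m$ and $\sigma s=s$. These are the implied relations following [BEEO, Definition 4.7]. They involve no dots, cups or caps.

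**(F2)** In a symmetric monoidal category with duals, the value of a string diagram with oriented wires depends only on its boxes, its closed loops, and which ports the wires join [KL; see also Se].

## 2. The category and the theorem

Let $\mathbb J\subset\mathbb J'\subset\mathbb Q[x]$ be the rings of polynomials that map $\mathbb Z$ into $\mathbb Z$ and into $\mathbb Z[\frac12]$, respectively. We write the pictorial definition of [SSW] in formulas.

The *affine B-web category* $\mathcal A$ is the strict $\mathbb J'$-linear monoidal category generated by objects $a\ge1$ and morphisms
$$m_{a,b}:(a,b)\to(a+b),\qquad s_{a,b}:(a+b)\to(a,b),\qquad \sigma_{a,b}:(a,b)\to(b,a),$$
$$\cup_a:\mathbf 1\to(a,a),\qquad \cap_a:(a,a)\to\mathbf 1,\qquad d_a:(a)\to(a),$$
subject to the relations (W), (B), (D) below. The generators are called merges, splits, crossings, cups, caps and dots. The label $0$ stands for $\mathbf 1$, and a generator with a zero label is an identity.

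**(W1)** Merges are associative and splits are coassociative.

**(W2)** $m_{a,b}s_{a,b}=\binom{a+b}{a}$.

**(W3)** $s_{c,c'}m_{a,b}=\sum(m_{i,k}\otimes m_{j,l})(1_i\otimes\sigma_{j,k}\otimes1_l)(s_{i,j}\otimes s_{k,l})$. The sum is over $i,j,k,l\ge0$ with $i+j=a$, $k+l=b$, $i+k=c$, $j+l=c'$.

**(B1)** $(\cap_a\otimes1)(1\otimes\cup_a)=1_a=(1\otimes\cap_a)(\cup_a\otimes1)$.

**(B2)** $(\cap_a\otimes1_b)(1_a\otimes\sigma_{b,a})=(1_b\otimes\cap_a)(\sigma_{a,b}\otimes1_a)$, and the same relation upside down.

By (B1), each morphism $f$ has a rotation $f^\vee$ through $180^\circ$. With nested caps and cups, it is characterized by either of the equations
$$\cap(f\otimes1)=\cap(1\otimes f^\vee),\qquad (1\otimes f)\cup=(f^\vee\otimes1)\cup .$$
Rotation reverses composition and tensor products.

**(B3)** $s_{b,a}^\vee=m_{a,b}$ and $m_{a,b}^\vee=s_{b,a}$.

**(B4)** $\cap_a\cup_a=\binom xa$, $\ \cap_as_{a,a}=0$, and $\cap_a\sigma_{a,a}=(-1)^a\cap_a$, for $a\ge1$.

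For the remaining relations, write $a'=a-t$ and $b'=b-t$, and sum over $0\le t\le\min(a,b)$. The morphisms
$$A_t=(1\otimes\cap_t\otimes1)(s_{a',t}\otimes s_{t,b'}),\qquad U_t=(m_{a',t}\otimes m_{t,b'})(1\otimes\cup_t\otimes1)$$
attach a cap or a cup of thickness $t$ between two strands. We use the same symbols for any two strands. The *lollipops* are
$$L_t=2^{-t}\cap_t(d_t\otimes1)s_{t,t},\qquad L^t=2^{-t}m_{t,t}(d_t\otimes1)\cup_t .$$

**(D1)**
$$\sum_t t!\,U_t(d_{b'}\otimes1)\sigma_{a',b'}A_t=\sum_t t!\,(m_{t,b'}\otimes m_{a',t})\big(1_t\otimes\sigma_{a',b'}(1\otimes d_{b'})\otimes1_t\big)(s_{t,a'}\otimes s_{b',t}).$$

**(D2)** $s_{a,b}d_{a+b}=\sum_t t!\,U_t(d_{a'}\otimes d_{b'})(L_t\otimes s_{a',b'})s_{2t,a'+b'}$.

**(D3)** $d_{a+b}m_{a,b}=\sum_t t!\,m_{2t,a'+b'}(L^t\otimes m_{a',b'})(d_{a'}\otimes d_{b'})A_t$.

**(D4)** $d_a^\vee=(-1)^ad_a$.

The *bubbles* and *dot packets* are
$$\beta_a=\cap_a(d_a\otimes1)\cup_a,\qquad \omega_{a,k}=m_{k,a-k}(d_k\otimes1)s_{k,a-k},\qquad \omega_{a,\nu}=\omega_{a,\nu_1}\omega_{a,\nu_2}\cdots,$$
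where $\nu$ is a partition with parts at most $a$.

Given objects $\lambda,\mu$, list all their entries as $\gamma_1,\dots,\gamma_r$. An *elementary diagram* $\mu\to\lambda$ is specified by:

- a symmetric matrix $(a_{ij})$ over $\mathbb N$ with $2a_{ii}+\sum_{j\ne i}a_{ij}=\gamma_i$;
- for each $i<j$, a partition $\vartheta_{ij}$ with parts at most $a_{ij}$;
- for each $i$, a partition $\vartheta_{ii}$ whose parts are even and at most $2a_{ii}$.

The strand at each boundary point branches into legs. For $i<j$, a leg of thickness $a_{ij}$ joins the $i$th and $j$th points and carries $\omega_{a_{ij},\vartheta_{ij}}$. A further leg at the $i$th point has thickness $2a_{ii}$, carries $\omega_{2a_{ii},\vartheta_{ii}}$, and ends in a lollipop. We fix any one drawing for each datum, for instance the one in [SSW].

**Theorem 1** ([SSW, Theorem D]).

1. *The ring $\Xi=\operatorname{End}_{\mathcal A}(\mathbf 1)$ is the polynomial $\mathbb J'$-algebra on $\beta_2,\beta_4,\dots$.*
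2. *For all $\lambda,\mu$, the elementary diagrams form a basis of $\operatorname{Hom}_{\mathcal A}(\mu,\lambda)$, both as a left and as a right $\Xi$-module.*

## 3. Spanning by monomials

### 3.1 The associated graded category

Give $d_a$ degree $a$ and the other generators degree $0$. Filter $\mathcal A$ by the spans of diagrams of degree at most $k$, and let $\mathcal G$ be the associated graded category. A diagram of degree $k$ has a class in the degree $k$ part of $\mathcal G$. Throughout this section we work in $\mathcal G$.

The terms with $t>0$ in (D1)–(D3) have lower degree, so
$$(d\otimes1)\sigma=\sigma(1\otimes d),\qquad sd=(d\otimes d)s,\qquad dm=m(d\otimes d).\tag{1}$$
By (F1), (B2) and (1), the crossing is natural with respect to every generator. Hence $\mathcal G$ is a symmetric monoidal category with duals. Since $\cap^\vee=\cup$ and $\sigma^\vee=\sigma$, rotating (B4) gives
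$$m_{a,a}\cup_a=0\quad(a\ge1),\qquad \sigma_{a,a}\cup_a=(-1)^a\cup_a.\tag{2}$$

The *graph* of a diagram has a trivalent vertex for each merge or split, and a labelled univalent vertex for each boundary point. Strands of thickness zero are erased, and crossings, cups and caps are forgotten. Each edge records its thickness and its number of dots. Circles without vertices count as edges. At a trivalent vertex, we call the thickest half-edge the *head* and the other two the *legs*.

**Lemma 2.** *Two diagrams $\mu\to\lambda$ with isomorphic graphs are equal up to sign in $\mathcal G$.*

*Proof.* By (B3) we may replace each split by a rotated merge. We may interchange the legs of a merge by (F1), and turn a dot round, up to sign, by (D4). So we may assume that the isomorphism matches the boxes and their ports.

Orient the edges of the common graph arbitrarily. The oriented cups and caps are $\cup,\cap$ in one direction and $\sigma\cup,\cap\sigma$ in the other. These agree up to sign by (B4) and (2). Now apply (F2). ∎

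### 3.2 One rewriting rule

By (W1), (W3) and (F1), the formal sum $H=\bigoplus_{a\ge0}(a)$ is a commutative and cocommutative bialgebra in $\mathcal G$. Formulas involving $H$ are read one thickness at a time, so all sums are finite.

Fix $r\ge0$ and put
$$\mathcal R=\bigoplus_{\gamma\in\mathbb N^r}\operatorname{Hom}_{\mathcal G}(\mathbf 1,\gamma).$$
This is a commutative algebra over $\operatorname{End}_{\mathcal G}(\mathbf 1)$. To multiply two diagrams, place them side by side and merge their $i$th outputs for every $i$.

For $\phi\in\operatorname{End}(a)$ and $i\le j$, let $z_{ij}(\phi)\in\mathcal R$ be $(\phi\otimes1)\cup_a$ with its ends in positions $i$ and $j$. If $i=j$, the two ends are merged. For $\psi\in\operatorname{End}(b)$, put $\phi*\psi=m_{a,b}(\phi\otimes\psi)s_{a,b}$. Then
$$z_{ij}(\phi)\,z_{ij}(\psi)=z_{ij}(\phi*\psi).\tag{3}$$
To see this, nest the two cups and slide the right-hand merge round them, so that it becomes a split by (B3). The case $i=j$ follows by merging the two positions.

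Set $z_{ijk}^{(a)}=z_{ij}(d_a^k)$. By (1), (3) and (W2), these elements multiply as divided powers:
$$z_{ijk}^{(a)}z_{ijk}^{(b)}=\binom{a+b}{a}z_{ijk}^{(a+b)}.\tag{4}$$
By (D4), (1) and (2), for $a\ge1$ we also have
$$z_{i,i,2k}^{(a)}=\pm\, m_{a,a}(d_a^k\otimes d_a^k)\cup_a=\pm\, d_{2a}^k\,m_{a,a}\cup_a=0.\tag{5}$$
Let $I$ consist of the triples $(i,j,k)$ with $i<j$ and $k\ge0$, together with those with $i=j$ and $k$ odd. A *monomial* is a finite product $\prod_{(i,j,k)\in I}z_{ijk}^{(a_{ijk})}$.

**Lemma 3.** *The algebra $\mathcal R$ is spanned by monomials multiplied by dotted circles.*

*Proof.* Suppose that an edge of thickness $N$ joins two heads. Move its dots onto the legs at one end, using (1). By Lemma 2 we may redraw the diagram so that this edge and its ends form a subdiagram $s_{c,c'}m_{a,b}$. Apply (W3).

In each resulting term, the edge has been replaced by at most four edges of thickness less than $N$. Erasing edges of thickness zero can only fuse other edges. Therefore
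$$\sum_{\text{edges }e}5^{\operatorname{thickness}(e)}$$
strictly decreases. So it suffices to treat diagrams in which no edge joins two heads.

In such a diagram, the head of each vertex leads either to the boundary or to a leg of a vertex with a strictly thicker head. The edges containing heads therefore form trees rooted at the boundary points, some possibly trivial. Every other edge is a circle or joins two leaves of these trees.

Use (1) to push all dots on the trees away from the roots and onto the other edges. Each tree is now an iterated merge. By Lemma 2 and associativity, the diagram is, up to sign, a product of circles and elements $z_{ijk}^{(a)}$. Finish with (4) and (5). ∎

### 3.3 Circles

For commutative and cocommutative bialgebras in a symmetric monoidal category, the tensor product is both the product and the coproduct. Thus the bialgebra endomorphisms of $H$ form a semiring, with convolution $*$ as sum and composition as product. A $k\times k$ matrix over this semiring acts on $H^{\otimes k}$: split each input into $k$ strands, apply the entries, and merge. Composition of these maps is matrix multiplication.

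Extend scalars by $-\otimes_{\mathbb Z}R$, where $R$ is a commutative ring. For $c\in R$, let $[c]$ act on $(a)$ by $c^a$. Relation (W2) says that $[c]*[c']=[c+c']$. By (1), $d=(d_a)_a$ is a bialgebra endomorphism, and it commutes with each $[c]$. We obtain a semiring homomorphism from $R[y]$, given by
$$\Big[\sum_k c_ky^k\Big]=[c_0]*([c_1]d)*([c_2]d^2)*\cdots.\tag{6}$$
We use the same brackets for matrices over $R[y]$, and write $[f]_a$ for the component of thickness $a$. By (B3) and (D4),
$$[f(y)]^\vee=[f(-y)].\tag{7}$$

**Lemma 4.** *In $\mathcal G$, every dotted circle is a polynomial in $\beta_2,\beta_4,\dots$ over $\mathbb J'$.*

*Proof.* Up to sign, a circle of thickness $a$ with $k$ dots is the categorical trace $\operatorname{tr}(d_a^k)$. For $k=0$ it is a scalar, by (B4).

Let $k\ge1$ and $R=\mathbb Z[\zeta]$, where $\zeta$ is a primitive $k$th root of unity. For a $k\times k$ matrix $C$ over $R$, put
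$$\chi_C=\sum_{N\ge0}t^N\operatorname{tr}\big([yC]\text{ on the part of }H^{\otimes k}\text{ of total thickness }N\big).$$
By cyclicity of the trace, $\chi_C$ is invariant under conjugation by $GL_k(R)$. We compute it in two cases.

- If $C$ is the cyclic permutation matrix, only the summands $(a,\dots,a)$ contribute. Each closes up to a single circle, so $\chi_C=\sum_at^{ak}\operatorname{tr}(d_a^k)$.
- Suppose that $C$ is triangular. A term of $[yC]$ sends thickness $n_{ij}$ from input $j$ to output $i$, with coefficient $\prod C_{ij}^{n_{ij}}$. It contributes to the trace only if $(n_{ij})$ is triangular and has the same row sums as column sums. Then $\sum(j-i)n_{ij}=0$, so $(n_{ij})$ is diagonal. Hence $\chi_C=\prod_i\sum_b(C_{ii}t)^b\operatorname{tr}(d_b)$.

The cyclic permutation matrix represents multiplication by $w$ on $R[w]/(w^k-1)$. In the basis $\prod_{0\le j<i}(w-\zeta^j)$, $0\le i<k$, this map is triangular with diagonal entries $\zeta^i$. Therefore
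$$\sum_{a\ge0}t^{ak}\operatorname{tr}(d_a^k)=\prod_{i=0}^{k-1}\sum_{b\ge0}(\zeta^it)^b\operatorname{tr}(d_b).$$
Apply a $\mathbb Z$-linear map $R\to\mathbb Z$ fixing $1$. This expresses $\operatorname{tr}(d_a^k)$ as an integer polynomial in the $\beta_b$.

Finally, by (B4), (2), (1) and (D4),
$$\beta_b=\cap\sigma(d_b\otimes1)\sigma\cup=\cap(1\otimes d_b)\cup=(-1)^b\beta_b.$$
As $2$ is invertible, $\beta_b=0$ in $\mathcal G$ for odd $b$. ∎

## 4. A representation in closed form

Let $V$ be a complex symplectic space of dimension $2n$, with form $\langle\ ,\ \rangle$. Put $\mathfrak g=\mathfrak{sp}(V)$ and $S=\bigoplus_a S^aV$. We specialize $x$ to $-2n$.

Let $\mathcal E$ be the following strict monoidal category. It has the same objects as $\mathcal A$. Writing $S^\lambda=\bigotimes_iS^{\lambda_i}V$, a morphism $f:\mu\to\lambda$ is a family of $\mathfrak g$-maps
$$f_M:M\otimes S^\mu\to M\otimes S^\lambda$$
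that is natural in the $\mathfrak g$-module $M$. Tensor products are determined by $(f\otimes1_\nu)_M=f_M\otimes\mathrm{id}$ and $(1_\nu\otimes f)_M=f_{M\otimes S^\nu}$. We shall construct a monoidal functor $\mathcal A\to\mathcal E$.

Below, $u,v,p,q$ are vectors with indeterminate coordinates, and identities are identities of formal power series. Let $\varepsilon_p$ be the algebra homomorphism on $S$ with $\varepsilon_p(u)=\langle u,p\rangle$. A morphism $f$ is determined by its *kernel*, the operator on $M$ given by
$$\xi\longmapsto(1\otimes\varepsilon_p\otimes\varepsilon_q\otimes\cdots)\,f_M(\xi\otimes e^u\otimes e^v\otimes\cdots).$$
Here $e^u=\sum_a u^a/a!$. We call $u,v,\dots$ the inputs and $p,q,\dots$ the outputs, and we sum over all thicknesses at once.

### 4.1 The undotted generators

These act trivially on $M$. The crossing is the flip, and the others are defined by
$$m(e^u\otimes e^v)=e^{u+v},\qquad s(e^u)=e^u\otimes e^u,$$
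$$\cap(e^u\otimes e^v)=e^{\langle u,v\rangle},\qquad (1\otimes\varepsilon_q)\cup=e^q.$$
This is the usual bialgebra $S$, with a nondegenerate pairing and its inverse. So (W1)–(W3), (B1) and (B2) hold. Relation (B3) expresses the bilinearity of the form. Relation (B4) holds because the form is alternating and $(-1)^a\dim S^aV=\binom{-2n}{a}$.

In a kernel, $A_t$ contributes the factor $\langle u,v\rangle^t/t!$, and $U_t$ contributes the factor $\langle q,p\rangle^t/t!$.

### 4.2 The dots

Let $g$ be a symplectic matrix of power series with constant term $1$. It acts on any $\mathfrak g$-module as $\exp(\log g)$. By the Baker–Campbell–Hausdorff formula this is a group action, and it is diagonal on tensor products. In particular, identities between such elements may be checked on $V$.

Put $\tau=\langle v,p\rangle$. The operators $E=\langle\,\cdot\,,p\rangle v$ and $E^*=\langle v,\cdot\,\rangle p$ on $V$ are adjoint to each other, and
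$$E^2=\tau E,\qquad (E^*)^2=\tau E^*,\qquad EE^*=E^*E=0.$$
Hence $g(p,v)=(1+E)^{-1}(1+E^*)$ is symplectic. Explicitly,
$$g(p,v)w=w+\langle v,w\rangle p+\frac{\langle p,w\rangle}{1+\tau}\,v,\qquad \log g(p,v)=\frac{\log(1+\tau)}{\tau}\,Y(p,v),\tag{8}$$
where $Y(p,v)=E^*-E=\langle v,\cdot\,\rangle p+\langle p,\cdot\,\rangle v\in\mathfrak g$. We note that
$$g(p,v)v=\frac{v}{1+\tau},\qquad g(p,v)p=(1+\tau)p,\qquad g(p,v)^{-1}=g(-v,p).\tag{9}$$

**Define the dot $d=(d_a)_a$ to have kernel**
$$\boxed{\,D(p,v)=(1+\langle v,p\rangle)^{\kappa}\,g(p,v),\qquad \kappa=-n-\tfrac12.\,}$$
Here $g(p,v)$ acts on $M$, and the first factor is a scalar. By (8), $D=\sum_aD_a$, where $D_a$ is a homogeneous polynomial of degree $a$ in $\tau$ and $Y(p,v)$. So $D_a$ has bidegree $(a,a)$ and is $Sp(V)$-equivariant in $(p,v)$. It is therefore the kernel of a unique endomorphism $d_a$ of $(a)$ in $\mathcal E$.

**Proposition 5.** *These morphisms satisfy (D1)–(D4), and so define a monoidal functor $\mathcal A\to\mathcal E$.*

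*Proof.* **(D1).** Take inputs $u,v$ and outputs $p,q$, and write $g=g(p,v)$. The left side has kernel
$$D(p,v)\,e^{\langle u,q\rangle}\sum_t\frac{\langle u,v\rangle^t\langle q,p\rangle^t}{t!}=D(p,v)\exp\langle(1+E^*)u,q\rangle.$$
On the right side, the splits produce $\frac{u^t}{t!}\otimes e^u\otimes e^v\otimes\frac{v^t}{t!}$. These four factors are eventually evaluated at $p,q,p,q$. The dot is on the third factor, so it acts on $M$ and also replaces $u$ by $gu$ in the first two factors. The kernel is
$$D(p,v)\,e^{\langle gu,q\rangle}\sum_t\frac{\langle gu,p\rangle^t\langle v,q\rangle^t}{t!}=D(p,v)\exp\langle(1+E)gu,q\rangle.$$
The two kernels agree because $(1+E)g=1+E^*$.

**(D2).** Applying the two dots in either order shows that $d\otimes d$ has kernel
$$D\big(p,g(q,v)u\big)\,D(q,v)=D(q,v)\,D\big(g(q,v)^{-1}p,u\big).\tag{10}$$
The kernels of $L_t$ and $L^t$ are $2^{-t}D_t(u,u)$ and $2^{-t}D_t(p,p)$. By (8), their generating function is a transvection:
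$$T(c,u):=\sum_tc^t2^{-t}D_t(u,u)=g(cu/2,u):\quad w\mapsto w+c\langle u,w\rangle u.$$

Take input $u$ and outputs $p,q$. Put $c=\langle q,p\rangle$, $\ \rho=1+\langle u,q\rangle$ and $\rho'=1+\langle u,p+q\rangle$. By (9) and (10), relation (D2) becomes
$$D(p+q,u)=D(p,u/\rho)\,D(q,u)\,T(c,u).$$
The scalar factors agree, since $1+\langle u/\rho,p\rangle=\rho'/\rho$. It remains to prove
$$g(p+q,u)=g(p,u/\rho)\,g(q,u)\,T(c,u).\tag{11}$$
Let $w\in V$ and $\alpha=\langle u,w\rangle$. Formula (8) gives
$$g(q,u)T(c,u)w=(w+\alpha q)+\big(\langle q,w\rangle+c\alpha\big)\frac u\rho .$$
The operator $g(p,u/\rho)$ sends $u/\rho$ to $u/\rho'$, and it sends $w+\alpha q$ to
$$w+\alpha q+\alpha p+\big(\langle p,w\rangle-c\alpha\big)\frac u{\rho'}.$$
So the right side of (11) sends $w$ to $w+\alpha(p+q)+\langle p+q,w\rangle u/\rho'$. This is $g(p+q,u)w$.

**(D3).** Take inputs $u,v$ and output $p$. By (9) and the second form of (10), the relation becomes
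$$D(p,u+v)=T(\langle u,v\rangle,p)\,D(p,v)\,D\Big(\frac{p}{1+\langle v,p\rangle},u\Big).$$
The scalar factors agree as before. For the group elements, replace $(p,q,u)$ by $(-u,-v,p)$ in (11) and invert, using (9).

**(D4).** Choose bases of $V$ with $\langle b_i,b^j\rangle=\delta_{ij}$. Since $D_1=\kappa\tau+Y$, we have
$$d_1(\xi\otimes v)=\kappa\,\xi\otimes v+\sum_iY(b^i,v)\xi\otimes b_i.$$
Thus $\cap_1(d_1\otimes1)$ has kernel $\kappa\langle u,v\rangle+Y(u,v)$, while $\cap_1(1\otimes d_1)$ has kernel
$$\kappa\langle u,v\rangle-Y(u,v)+\sum_i\langle Y(b^i,v)u,b_i\rangle=(\kappa+2n+1)\langle u,v\rangle-Y(u,v).$$
These add up to zero, which proves (D4) for $a=1$.

For $t>0$ we have $mU_t=0$, because $\langle p,p\rangle=0$. So composing (D2) with $m_{a,b}$ gives
$$\binom{a+b}{a}d_{a+b}=m_{a,b}(d_a\otimes d_b)s_{a,b}.$$
Rotate this identity using (B3). Since $\mathcal E$ is $\mathbb C$-linear, (D4) follows by induction on thickness. ∎

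## 5. The monomial basis

**Theorem 6.** *The products*
$$\prod_{a\ge1}\beta_{2a}^{\,n_a}\prod_{(i,j,k)\in I}z_{ijk}^{(a_{ijk})},$$
*with almost all exponents zero, form a $\mathbb J'$-basis of $\mathcal R$.*

*Proof.* They span by Lemmas 3 and 4. For independence, we take leading terms in Proposition 5.

A diagram acts through an element of $U(\mathfrak g)\otimes\operatorname{Hom}(S^\mu,S^\lambda)$, which can be read off by taking $M=U(\mathfrak g)$. By (8), $D_a(p,v)$ equals $Y(p,v)^a/a!$ plus terms of lower PBW degree. Placing strands to the left of a dot applies the coproduct of $U(\mathfrak g)$, which does not change the leading term acting on $M$. So a diagram of degree $k$ has PBW degree at most $k$, and its degree $k$ symbol depends only on its class in $\mathcal G$.

Identify $\operatorname{gr}U(\mathfrak g)$ with the polynomial functions of $X\in\mathfrak g$ by $Y\mapsto-\frac12\operatorname{tr}(XY)$. Then $Y(p,v)$ becomes $\langle Xv,p\rangle$, so the symbol of the dot is $e^v\mapsto e^{Xv}$. For each $X$ we obtain a monoidal functor from $\mathcal G$ to vector spaces. It sends $d_a$ to $S^aX$ and acts as in §4.1 on the other generators.

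Choose a symplectic basis $v_l^\pm$ $(1\le l\le n)$ with $\langle v_l^+,v_l^-\rangle=1$. Let $Xv_l^\pm=\pm\theta_lv_l^\pm$, with the $\theta_l$ distinct. Apply the functor to $\mathcal R$, followed by $\varepsilon_{p_1}\otimes\dots\otimes\varepsilon_{p_r}$ for vectors $p_i\in V$. This gives a ring homomorphism $\mathcal R\to\mathbb C$ with
$$x\mapsto-2n,\qquad \beta_{2a}\mapsto\operatorname{tr}S^{2a}X=h_a(\theta_1^2,\dots,\theta_n^2),\qquad z_{ijk}^{(a)}\mapsto\frac{Z_{ijk}^a}{a!}.$$
Here $Z_{ijk}=\langle X^kp_j,p_i\rangle$, and $h_a$ is the complete symmetric polynomial.

Consider a linear relation among the stated products. Choose $N$ so that it involves only the $\beta_{2a}$ with $a\le N$ and the $z_{ijk}$ with $k\le N$. Let $n$ be large. For each pair $i\le j$, choose a set $B_{ij}$ of $N+1$ indices $l$, with these sets pairwise disjoint. Start with all $p_i=0$. For each $l\in B_{ij}$, add $v_l^-$ to $p_i$ and $c_lv_l^+$ to $p_j$, where $c_l\in\mathbb C$. Then
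$$Z_{ijk}=2^{\delta_{ij}}\sum_{l\in B_{ij}}c_l\theta_l^k\qquad\text{for }(i,j,k)\in I.$$

By the Vandermonde determinant, for each fixed $\theta$ the numbers $Z_{ijk}$ with $k\le N$ can be prescribed arbitrarily. Also $h_1,\dots,h_N$ are algebraically independent once $n\ge N$. Hence every coefficient of the relation vanishes at $x=-2n$. This holds for all large $n$, so every coefficient is zero. ∎

## 6. Proof of Theorem 1

It remains to change basis. For a partition $\pi$ with at most $a$ parts, let $a_k(\pi)$ be the number of entries equal to $k\ge0$ in $(\pi_1,\dots,\pi_a)$. For a partition $\nu$ with parts at most $a$, define $M_{\nu\pi}$ by
$$e_\nu(y_1,\dots,y_a)=\sum_\pi M_{\nu\pi}\,\mathsf m_\pi(y_1,\dots,y_a),$$
where $e_\nu$ and $\mathsf m_\pi$ are the elementary and monomial symmetric polynomials. Both families are $\mathbb Z$-bases of the symmetric polynomials in $a$ variables. So $(M_{\nu\pi})$ is invertible over $\mathbb Z$.

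Let $u_1,\dots,u_\ell$ be scalar indeterminates, where $\ell$ is the length of $\nu$, and put
$$f(y)=\prod_i(1+u_iy)=\sum_ke_k(u)y^k.$$
Expanding $\prod_jf(y_j)$ in two ways shows that $M_{\nu\pi}$ is also the coefficient of $u^\nu$ in $e_\pi(u)$.

**Legs joining distinct points.** By definition, $[1+u_iy]_a=\sum_ku_i^k\,\omega_{a,k}$. As $f\mapsto[f]$ is multiplicative, the $\omega_{a,k}$ commute in $\mathcal G$, and $\omega_{a,\nu}$ is the coefficient of $u^\nu$ in $[f]_a$. Expanding $[f]_a$ by (6) instead, and using (3), we get
$$z_{ij}(\omega_{a,\nu})=\sum_\pi M_{\nu\pi}\prod_{k\ge0}z_{ijk}^{(a_k(\pi))}.\tag{12}$$

**Lollipops.** Place a lollipop in position $i$. By (1) and (7),
$$2^a[f]_{2a}L^a=m_{a,a}\big([f]_ad_a\otimes[f]_a\big)\cup_a=z_{ii}\big([yf(y)f(-y)]_a\big).$$
Now $yf(y)f(-y)=\sum_ke_k(-u_1^2,\dots,-u_\ell^2)\,y^{2k+1}$. Taking the coefficient of $u^{2\nu}$, again by (6) and (3), gives
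$$2^a\,\omega_{2a,2\nu}L^a=(-1)^{|\nu|}\sum_\pi M_{\nu\pi}\prod_{k\ge0}z_{i,i,2k+1}^{(a_k(\pi))}.\tag{13}$$
The partitions $2\nu$ are exactly those whose parts are even and at most $2a$.

**Conclusion.** By (B1), bending all inputs up is an isomorphism of morphism spaces. It preserves degrees and graphs. After numbering the boundary points from left to right, it identifies $\operatorname{Hom}_{\mathcal G}(\mu,\lambda)$ with a summand of $\mathcal R$.

By Lemma 2, an elementary diagram with matrix $(a_{ij})$ becomes, up to a unit, a product of left sides of (12) and (13), one for each pair $i\le j$. For a fixed matrix, these products are therefore related to the monomials with $\sum_ka_{ijk}=a_{ij}$ by a tensor product of invertible matrices. By Theorem 6, the elementary diagrams multiplied by monomials in $\beta_2,\beta_4,\dots$ form a homogeneous $\mathbb J'$-basis of $\operatorname{Hom}_{\mathcal G}(\mu,\lambda)$. Since $\mathcal G$ is symmetric, this holds whether the bubbles are placed on the left or on the right.

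The filtration of $\mathcal A$ is exhaustive and starts in degree zero, so any lift of a homogeneous basis is a basis. The same diagrams thus form a $\mathbb J'$-basis of $\operatorname{Hom}_{\mathcal A}(\mu,\lambda)$, for either placement of the bubbles. Endomorphisms of the unit object commute, so the case $\lambda=\mu=\mathbf 1$ gives part 1. The general case then gives part 2. ∎

The finite basis theorem follows as well. Let $\mathcal B$ be the $\mathbb J$-linear monoidal category defined by the undotted generators and the relations (W) and (B).

**Corollary 7** (cf. [SSW, Corollary E]). *The elementary diagrams without dots form a $\mathbb J$-basis of $\operatorname{Hom}_{\mathcal B}(\mu,\lambda)$.*

Since lollipops contain dots, these diagrams are indexed by the matrices $(a_{ij})$ with zero diagonal. The indexing set in [SSW, Corollary E] should be read in this way.

*Proof.* Lemmas 2 and 3 do not use $\frac12$, and their proofs apply to $\mathcal B$ with all dots omitted. Undotted circles are scalars in $\mathbb J$, so the stated diagrams span. They are independent because their images in $\mathcal A$ are independent over $\mathbb J'\supset\mathbb J$. ∎
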